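# Quarter turns: a short proof of the Saldanha–Shapiro theorem on locally convex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saldanha and Shapiro proved that the spaces of locally convex curves in $\mathbb S^n$ with prescribed end frames fall into at most $\lceil n/2\rceil+1$ homeomorphism classes, and they proved a spin analogue. We deduce both results from one lemma: a suitable quarter turn of two adjacent vectors of the final frame preserves the homotopy type. Its proof rests on the inverse function theorem and one $2\times2$ identity. The classification then follows by sorting a permutation.

## 1. Introduction

Fix $n\ge2$. Throughout, $G$ is either $SO_{n+1}$ or $\mathrm{Spin}_{n+1}$, and $\bar z$ is the image of $z\in G$ in $SO_{n+1}$. Put
$$a_j=e_{j+1}e_j^\top-e_je_{j+1}^\top\in\mathfrak{so}_{n+1}\qquad(1\le j\le n).$$
A positive locally convex curve in $\mathbb S^n$ with standard initial frame is identified with its Frenet frame $\Gamma:[0,1]\to G$, which solves
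$$\Gamma'=\Gamma\Lambda,\qquad \Gamma(0)=1,\qquad \Lambda(t)=\sum_j c_j(t)a_j,\qquad c_j>0 .$$
We call the $c_j$ the *curvatures*. As in [SS, §2], $\mathcal L$ is the space of all such $\Gamma$ with $u_j=c_j-1/c_j\in L^2$. The coordinate $u$ identifies $\mathcal L$ with the Hilbert space $L^2([0,1],\mathbb R^n)$. Set
$$E(\Gamma)=\Gamma(1),\qquad \mathcal L(z)=E^{-1}(z).$$

For $0\le k\le\lceil n/2\rceil$, let $M_k=\operatorname{diag}(-I_{2k},I_{n+1-2k})$, and let $m_k\in\mathrm{Spin}_{n+1}$ be either lift of $M_k$. In [SS] these are $M^{n+1}_s$ and $w^{n+1}_s$, with $s=n+1-4k$.

**Theorem** ([SS, Theorem 1]).

1. *For $Q\in SO_{n+1}$, the space $\mathcal L(Q)$ is homeomorphic to one of the $\lceil n/2\rceil+1$ spaces $\mathcal L(M_k)$.*
2. *For $z\in\mathrm{Spin}_{n+1}$, the space $\mathcal L(z)$ is homeomorphic to one of $\mathcal L(\pm1)$, to some $\mathcal L(m_k)$ with $0<2k<n+1$, or, if $n$ is odd, to one of $\mathcal L(\pm m_{(n+1)/2})$.*

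We also recover the sharper form [SS, Theorem 3], which specifies $k$. The comparison with loop spaces in [SS, Theorem 2] is a separate result, neither used nor reproved here.

### Previous work

The connected components of such spaces were studied by Little [L], M. Shapiro [Sh] and Anisov [A], among others. The proof of the Theorem in [SS] uses an action of triangular matrices, time reversal, and four further ingredients:

* a "chopping" lemma, which uses Taylor expansions and Vandermonde minors to find the Bruhat cell that a curve occupies just before its endpoint;
* existence of globally convex arcs, and the contractibility of spaces of such arcs, quoted from [Sh];
* a surgery on compact families of curves, showing that chopping preserves homotopy groups;
* a sign calculus for signed permutations, with an additional argument for the spin group.

Goulart and Saldanha [GS1, GS2] later described Bruhat cells and chopping through reduced words in the rotations $\exp(\theta a_j)$ and total positivity. Homotopy types were determined for $n=2$ in [S] and for $n=3$ in [AGS]. I know of no earlier proof of the Theorem that avoids chopping. This account of the later literature is from memory.

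### What is new

The new step is Lemma 2, with its direct proof. It replaces all four ingredients above. We move the endpoint along a single rotation $\exp(\theta a_i)$, although this path is not itself locally convex. This reduces the linear algebra to a $2\times2$ identity, gives explicit homotopies, and treats both groups at once. Neither globally convex curves nor total positivity is needed.

The triangular action, time reversal and the idea of appending an arc come from [SS]. The relation between the rotations $\exp(\theta a_i)$ and Bruhat cells is classical and is used in [GS1]. That $E$ is a submersion is also known (see [GS2]). We prove what we need of these facts.

Beyond basic analysis and topology, we quote two general results, both also used in [SS].

**(B) Bruhat decomposition, or Gaussian elimination.** Every invertible real matrix can be written as $bwR$, where $b$ is upper unitriangular, $w$ is a signed permutation matrix, and $R$ is upper triangular with positive diagonal. The factor $w$ is unique.

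**(H) Classification of Hilbert manifolds** [H, BH]. Homotopy equivalent separable metrizable manifolds modelled on $\ell^2$ are homeomorphic.

## 2. Four elementary operations

We have $c_j=f(u_j)$ and $1/c_j=f(-u_j)$, where $f(x)=\frac12(x+\sqrt{x^2+4})$. Note that $0<f'<1$ and $|f''|\le1$. In particular, convergence in $\mathcal L$ means $L^2$ convergence of all the $c_j$ and $1/c_j$. Fix a bi-invariant Riemannian metric on $G$. Matrix computations are made after projecting to $SO_{n+1}$.

### Nudging the endpoint

**Lemma 1.** *The map $E$ is a $C^1$ submersion, so each $\mathcal L(z)$ is a separable Hilbert manifold. Moreover, there are a continuous function $\rho:\mathcal L\to(0,1]$ and a continuous map $(\Gamma,g)\mapsto N(\Gamma,g)\in\mathcal L$, defined for $\operatorname{dist}(g,1)\le\rho(\Gamma)$, such that*
$$E(N(\Gamma,g))=E(\Gamma)\,g,\qquad N(\Gamma,1)=\Gamma .$$

*Proof.* Since $f''$ is bounded, $u\mapsto\Lambda$ is $C^1$ from $L^2$ to $L^1$. By the Picard series, $\Gamma$ depends smoothly, in the uniform norm, on $\Lambda\in L^1$. So $E$ is $C^1$, and variation of constants gives
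$$dE_u(v)\,E(u)^{-1}=\int_0^1\sum_j f'(u_j)\,v_j\;\Gamma a_j\Gamma^{-1}\,dt .$$

Suppose a skew matrix $P\neq0$ is orthogonal to all these integrals. Then the skew matrix $y(t)=\Gamma^{-1}P\Gamma$ satisfies $y_{j,j+1}\equiv0$ for all $j$. Among the entries $y_{j,k+1}\not\equiv0$ with $j<k$, choose one with $k-j$ minimal, and then with $j$ minimal. The equation $y'=y\Lambda-\Lambda y$ gives, almost everywhere,
$$y_{jk}'=c_k\,y_{j,k+1}-c_{k-1}\,y_{j,k-1}+c_j\,y_{j+1,k}-c_{j-1}\,y_{j-1,k},$$
where the last term is absent if $j=1$. By minimality, every term other than $c_ky_{j,k+1}$ vanishes. Since $c_k>0$, this is a contradiction. Thus $E$ is a submersion.

The rest is the inverse function theorem with a parameter. The surjection $L_u=E(u)^{-1}dE_u$ has the right inverse $S_u=L_u^*(L_uL_u^*)^{-1}$, which is continuous in $u$. For small $\xi\in\mathfrak{so}_{n+1}$ put
$$F_u(\xi)=\log\big(E(u)^{-1}E(u+S_u\xi)\big).$$
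Then $F_u(0)=0$ and $dF_u(0)=\mathrm{id}$. Choose a continuous $\rho:\mathcal L\to(0,1]$, smaller than the injectivity radius of $G$, such that $F_u$ is defined and $\|dF_u-\mathrm{id}\|\le\frac12$ on the ball $|\xi|\le2\rho(u)$. Locally in $u$ a constant works, and a partition of unity combines these constants.

If $\operatorname{dist}(g,1)\le\rho(u)$, then $\xi\mapsto\xi-F_u(\xi)+\log g$ is a $\frac12$-contraction of that ball. Its fixed point $\xi(u,g)$ is continuous, being the uniform limit of the iterates of $0$, and $\xi(u,1)=0$. Set $N(u,g)=u+S_u\xi(u,g)$. ∎

### Prolongation

Let $A=\sum\kappa_ja_j$ with constants $\kappa_j>0$, and let $h\ge0$. To *prolong $\Gamma$ by $A$ for time $h$*, extend each $c_j$ by the value $\kappa_j$ for $t>1$, and take the curvatures $(1+h)\,c_j((1+h)t)$ on $[0,1]$.

The new curve ends at $E(\Gamma)\exp(hA)$ and equals $\Gamma$ when $h=0$. It depends continuously on $(\Gamma,A,h)$, because dilations act continuously on $L^2$.

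### The triangular action

The group $U$ of upper unitriangular matrices acts on $SO_{n+1}$ by Gram–Schmidt:
$$bQ=(b\cdot Q)R,\qquad R\text{ upper triangular with positive diagonal}.$$
Since $U$ is contractible and fixes $I$, this action lifts to an action on $G$ fixing $1$.

Apply it pointwise to $\Gamma\in\mathcal L$. The logarithmic derivative of $b\cdot\Gamma=b\Gamma R^{-1}$ is $R\Lambda R^{-1}-R'R^{-1}$. This matrix is skew, vanishes below the subdiagonal, and has subdiagonal entries $c_jR_{j+1,j+1}/R_{jj}$. The positive continuous functions $R_{jj}$ depend continuously on $(b,\Gamma)$ in the uniform norm. Hence $U$ acts continuously on $\mathcal L$, and
$$\mathcal L(z)\cong\mathcal L(b\cdot z).\tag{1}$$

### Time reversal

Conjugation by $\operatorname{diag}(1,-1,1,\dots)$ induces an involutive automorphism $\iota$ of $G$ whose differential sends each $a_j$ to $-a_j$. Thus $\tau(z)=\iota(z^{-1})$ is an involutive anti-automorphism fixing every $\exp(\theta a_j)$.

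If $\Gamma\in\mathcal L(z)$, then $t\mapsto\iota(z^{-1}\Gamma(1-t))$ runs from $1$ to $\tau(z)$ and has curvatures $c_j(1-t)$. Therefore
$$\mathcal L(z)\cong\mathcal L(\tau(z)).\tag{2}$$

## 3. The quarter-turn lemma

Let $W$ and $D$ be the subgroups of $G$ lying over the signed permutation matrices and the diagonal matrices, respectively. Define the *quarter turns*
$$s_i=\exp\left(-\tfrac\pi2a_i\right)\in W.$$
Thus $\bar s_ie_i=-e_{i+1}$ and $\bar s_ie_{i+1}=e_i$.

**Lemma 2.** *Let $w\in W$ satisfy $\bar we_i=\pm e_p$ and $\bar we_{i+1}=\pm e_q$ with $p<q$. Then $\mathcal L(w)$ and $\mathcal L(ws_i)$ are homotopy equivalent.*

*Proof.* The embedded arc $z_\theta=w\exp(-\theta a_i)$, $0\le\theta\le\frac\pi2$, joins $w$ to $ws_i$. Let $X\subset\mathcal L$ be the set of curves ending on this arc. The equation $E(\Gamma)=z_{\theta(\Gamma)}$ defines a continuous function $\theta$ on $X$. Put $X^+=\{\theta>0\}$. We show that
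$$\mathcal L(w)\;\simeq\;X\;\simeq\;X^+\;\cong\;\mathcal L(ws_i)\times(0,\tfrac\pi2].$$

Let $A_\varepsilon=a_i+\varepsilon(a_1+\dots+a_n)$. The elements
$$\exp(ha_i)\exp(-hA_\varepsilon)\qquad\text{and}\qquad\exp(-\varepsilon ha_i)$$
are smooth in $(h,\varepsilon)\in[0,\frac\pi2]\times[0,1]$ and equal $1$ when $\varepsilon=0$. So they lie within distance $C\varepsilon$ of $1$, for some constant $C\ge1$. Take $\varepsilon=\varepsilon(\Gamma)=\rho(\Gamma)/C$. Then all the nudges below are defined.

**Step 1: $X$ deformation retracts onto $\mathcal L(w)$.** We cannot prolong by $a_i$, since all curvatures must be positive. Instead we prolong by $A_\varepsilon$ and cancel the error in advance. For $0\le h\le\frac\pi2$, let $P_h(\Gamma)$ be the curve
$$N\big(\Gamma,\ \exp(ha_i)\exp(-hA_\varepsilon)\big)$$
prolonged by $A_\varepsilon$ for time $h$. It is continuous in $(h,\Gamma)$, and
$$P_0(\Gamma)=\Gamma,\qquad E(P_h(\Gamma))=E(\Gamma)\exp(ha_i).$$
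For $\Gamma\in X$ and $\lambda\in[0,1]$, the curve $P_{\lambda\theta(\Gamma)}(\Gamma)$ therefore ends at $z_{(1-\lambda)\theta(\Gamma)}$. This is the required deformation retraction.

**Step 2: the inclusion $X^+\subset X$ is a homotopy equivalence.** For $\lambda\in[0,1]$ put
$$K_\lambda(\Gamma)=N\Big(\Gamma,\ \exp\big(-\lambda\varepsilon\,(\tfrac\pi2-\theta(\Gamma))\,a_i\big)\Big).$$
This replaces $\theta$ by $\theta+\lambda\varepsilon(\frac\pi2-\theta)\in[\theta,\frac\pi2]$. So the homotopy $K_\lambda$ starts at the identity, preserves both $X$ and $X^+$, and satisfies $K_1(X)\subset X^+$. Hence $K_1$ is a homotopy inverse of the inclusion.

**Step 3: $X^+$ is a product.** For $0<\theta\le\frac\pi2$ put
$$b_\theta=\bar w\,(I-\cot\theta\;e_ie_{i+1}^\top)\,\bar w^{-1}=I\pm\cot\theta\;e_pe_q^\top .$$
This lies in $U$ because $p<q$. In the coordinates $i,i+1$ we have
$$\begin{pmatrix}1&-\cot\theta\\0&1\end{pmatrix}
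\begin{pmatrix}0&1\\-1&0\end{pmatrix}
=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\begin{pmatrix}1/\sin\theta&\cos\theta\\0&\sin\theta\end{pmatrix}.$$
Multiplying on the left by $\bar w$ shows that $b_\theta\cdot(ws_i)=z_\theta$ in $SO_{n+1}$. The equality also holds in $G$, by uniqueness of path lifting, since $b_{\pi/2}=I$. Thus $(\Gamma,\theta)\mapsto b_\theta\cdot\Gamma$ is a homeomorphism $\mathcal L(ws_i)\times(0,\frac\pi2]\to X^+$, with inverse $\Gamma\mapsto(b_{\theta(\Gamma)}^{-1}\cdot\Gamma,\ \theta(\Gamma))$. ∎

## 4. Proof of the Theorem

Write $z\sim z'$ if $\mathcal L(z)$ and $\mathcal L(z')$ are homotopy equivalent. By Lemma 1 and (H), they are then homeomorphic.

**Every element is equivalent to an element of $D$.** By (B) and (1), every $z\in G$ is equivalent to some $w\in W$. Write $\bar we_j=\pm e_{\sigma(j)}$. If $w\notin D$, then $\sigma(i)>\sigma(i+1)$ for some $i$. Lemma 2 applies to $ws_i^{-1}$ and gives $ws_i^{-1}\sim w$. The permutation of $ws_i^{-1}$ has one inversion fewer than $\sigma$. Repeating this step, we reach $D$.

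**Diagonal entries can be permuted.** Lemma 2 gives $d\sim ds_i$ for all $d\in D$ and all $i$. Both $\tau(d)$ and $s_ids_i^{-1}$ lie in $D$. Applying the lemma to them and using (2), we get
$$s_ids_i^{-1}\;\sim\;s_id\;\sim\;\tau(s_id)=\tau(d)s_i\;\sim\;\tau(d)\;\sim\;d.\tag{3}$$
Conjugation by $s_i$ exchanges the diagonal entries $i$ and $i+1$ of $\bar d$. The number of entries equal to $-1$ is even, so every $z$ is equivalent to an element lying over some $M_k$. Taking $G=SO_{n+1}$ proves part 1.

**The two lifts of a nonscalar $M_k$ are equivalent.** Let $G=\mathrm{Spin}_{n+1}$ and $0<2k<n+1$, and put $i=2k$. Then $M_ka_iM_k^{-1}=-a_i$, so $m_ks_i^{-1}=s_im_k$. A full turn lifts to $-1$, that is, $s_i^4=-1$. Applying (3) twice gives
$$m_k\;\sim\;s_i^2m_ks_i^{-2}=s_i^4m_k=-m_k .$$
The only scalar $M_k$ are $I$ and, for odd $n$, $-I$. Both lifts of each appear in the list. This proves part 2. ∎

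### Which model occurs

For a signed permutation matrix, [SS] defines a diagonal matrix $\Delta$ as follows. Its $r$-th entry is the nonzero entry of row $r$, multiplied by $(-1)^\nu$, where $\nu$ counts the nonzero entries strictly northeast of that entry. For $z\in G$, one defines $\Delta(z)$ using the signed permutation factor of $\bar z$ in (B).

In the move $w\mapsto ws_i$ of Lemma 2, the entry in row $q$ changes sign and its count $\nu$ increases by one. All other rows keep their signs and counts. So $\Delta$ is unchanged, and the sorting above ends at an element lying over $\Delta(z)$.

Consequently, the homeomorphism type of $\mathcal L(z)$ depends only on $\operatorname{tr}\Delta(z)=n+1-4k$, provided in the spin case that this trace is not $\pm(n+1)$. This is [SS, Theorem 3].
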